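\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\Om{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\p{\partial}
\def\vp{\varphi}
\def\Op{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\hf{\mathfrak{h}}
\def\df{\mathfrak{d}}
\def\Dom{\mathfrak{D}}
\def\la{\langle}
\def\ra{\rangle}
\def\di{\,\mathrm{d}}
\def\iu{\mathrm{i}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\allowdisplaybreaks

\title{Multipole point interactions in two-dimensional media and their approximation by small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study point interactions for a second-order elliptic operator with bounded measurable coefficients in a planar domain. In contrast to the smooth case, one point can carry multipole interactions, and dipoles occur even for continuous coefficients. We find the sharp bound for the deficiency indices in terms of the ellipticity ratio. We then consider arbitrary shrinking defects made of Robin holes and potentials. If the limit contains a multipole of order $m$, then at least $m$ eigenvalues of the approximating operators escape to $-\infty$, and this number is optimal for every $m$. Uniformly semibounded defects produce only the classical point interactions; for them we give a criterion for norm resolvent convergence and an error estimate with the sharp power of the size. Every classical point interaction is obtained from a hole of prescribed shape with a constant Robin coefficient.
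\end{abstract}

\section{Introduction}

A point interaction is the simplest model of a defect that is small on the scale of the wavelength. Since the work of Berezin and Faddeev \cite{BF}, it has been understood as a self-adjoint extension of the free Hamiltonian restricted to functions vanishing near a point; the resulting theory is the subject of \cite{AGHH}. For the Laplacian in the plane these extensions depend on one parameter. The reason is that the logarithm is the only square integrable singularity of a harmonic function, although the dipole $x_1|x|^{-2}$ misses this property very narrowly.

Such an extension models a defect only if it is a limit of actual defects. The traditional approximations use scaled potentials, see \cite{AGHH} and, for bounded domains, \cite{NS}. Borisov and Exner \cite{BE} used instead a shrinking hole with a suitably scaled Robin condition. For operators with $C^3$ leading coefficients they proved norm resolvent convergence, at a logarithmic rate, to point interactions with couplings in a certain range. Borisov later treated non-self-adjoint operators and three-dimensional domains \cite{B1,B2}. One motivation in \cite{BE} was the position-dependent mass in composite semiconductors. In a composite, however, the coefficients jump, and a defect may well sit at a junction of several materials. This raises two questions: which point interactions exist in such a medium, and which of them can be produced by small defects?

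We address both questions for arbitrary bounded measurable coefficients. A point may then carry multipole interactions in addition to the classical ones, and we determine exactly how many there can be. Our principal result concerns the cost of producing them. A sequence of local defects whose limit contains a multipole of order $m$ must have at least $m$ eigenvalues tending to $-\infty$, and $m$ such eigenvalues can suffice. No symmetry or scaling structure of the defects is assumed. If no eigenvalue escapes, the picture is complete: the possible self-adjoint limits are precisely the classical point interactions, and we give a necessary and sufficient condition for norm resolvent convergence.

Several ingredients have predecessors. That rough coefficients admit mildly singular solutions goes back to Serrin \cite{Se}; see \cite{JMV} for continuous coefficients and \cite{Ke} for intersecting interfaces. Additional extensions at a re-entrant corner of the boundary were found by Birman and Skvortsov \cite{BS}, and Posilicano \cite{Po} approximated them by point interactions. Our count of singular solutions is akin to the count of solutions of polynomial growth by Li and Wang \cite{LW}. It combines Carleman's differential inequality \cite{Ca}, the inequalities of Piccinini and Spagnolo \cite{PS}, and nodal arguments of the kind used by Cheng \cite{Ch} and Nadirashvili \cite{Na} to bound eigenvalue multiplicities. In a homogeneous medium, zero-range interactions in higher partial waves are excluded by Wigner's causality bound \cite{Wi,HL}. In a rough medium they become possible, and the bound on escaping eigenvalues is the restriction that remains.

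Our arguments require real operators, so the magnetic terms allowed in \cite{BE} are not covered. We also do not determine, for an arbitrary given medium, all the extensions that can be reached when eigenvalues are allowed to escape.

\section{Statement of the problem and the results}

Let $\Om$ be a planar domain, bounded or not. The interaction is placed at the origin. We write $B_r$ for the open disc of radius $r$ about it and assume, as we may after a dilation, that $B_1\subseteq\Om$. Norms without a subscript refer to $L_2(\Om)$ or to operators in this space, and $u\otimes u$ is the operator $f\mapsto(f,u)u$.

Let $A(x)$ be a real symmetric $2\times2$ matrix which is measurable, bounded and uniformly positive, and let $V$ be a bounded real function. The unperturbed operator $\Op=-\Div A\nabla+V$ is the one associated with the form
\begin{equation*}
\hf(u,v)=\int_\Om\big(A\nabla u\cdot\nabla\overline v+Vu\overline v\big)\di x .
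\end{equation*}
The form domain $\Dom$ is a closed subspace of $W_2^1(\Om)$ which contains $C_0^\infty(\Om)$ and is invariant under $u\mapsto\overline u$ and $u\mapsto|u|$. This covers Dirichlet, Neumann and mixed conditions. Adding a constant to $V$, we arrange that
\begin{equation*}
V\geqslant0,\qquad \hf[u]\geqslant c\|u\|^2_{W_2^1(\Om)},\quad c>0.
\end{equation*}
To measure the ellipticity, we fix measurable functions $a_\pm(r)$, bounded and separated from zero, such that the eigenvalues of $A(x)$ lie in $[a_-(|x|),a_+(|x|)]$ for $x\in B_1$. We put
\begin{equation*}
K(r):=\sqrt{a_+(r)/a_-(r)}.
\end{equation*}

Let $\cS$ be the restriction of $\Op$ to the functions vanishing near the origin. By a \emph{point interaction} we mean any self-adjoint extension of $\cS$. We shall see that $\cS$ is densely defined and that its deficiency subspace $\cN:=(\Ran\cS)^\perp$ consists of the square integrable solutions of the homogeneous problem in $\Om\setminus\{0\}$. Thus $\cS$ has deficiency indices $(n,n)$ with $n:=\dim\cN$. The index obtained by removing another point $x_0$ is denoted by $n(x_0)$.

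Functions in the domain of $\Op$ are continuous, and the identity $(\Op^{-1}f)(0)=(f,g)$ defines the Green function $g\in\cN$. We call a point interaction \emph{classical} if it extends the restriction of $\Op$ to $\{u:\,u(0)=0\}$. The invertible ones among them are the operators $\Op_t$ given by
\begin{equation*}
\Op_t^{-1}=\Op^{-1}+t\,g\otimes g,\qquad t\in\mathbb R.
\end{equation*}

Since the coefficients are only measurable, singular solutions have no asymptotic expansions, and we define multipoles topologically. Let $u$ be a real function, continuous in a punctured neighborhood of the origin. Its \emph{order} is the supremum of the integers $m$ with the following property: there are $2m$ Jordan arcs, ending at the origin and otherwise disjoint, along which, taken in cyclic order, $u$ tends alternately to $+\infty$ and $-\infty$. If there is no such $m\geqslant1$, the order is zero. Thus $g$ has order zero and $\RE(x_1+\iu x_2)^{-m}$ has order $m$. The order does not change if we add a bounded function, or multiply by a positive function which is bounded together with its inverse.

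\begin{theorem}\label{th1}
\textup{(i)} We have $n(x_0)=1$ for almost all $x_0\in\Om$.

\textup{(ii)} Let $M$ be the largest integer $m\geqslant0$ for which
\begin{equation}\label{Im}
\int_0^1\exp\bigg(2m\int_r^1\frac{\di\rho}{\rho K(\rho)}\bigg)\,r\di r<\infty.
\end{equation}
Then every real function in $\cN$ has order at most $M$, and
\begin{equation*}
n\leqslant2M+1.
\end{equation*}
For every bounded measurable function $K(r)\geqslant1$ there is an operator for which equality holds. In particular, if $K(r)\leqslant K$, then $n\leqslant2\lceil K\rceil-1$, and this is sharp.

\textup{(iii)} If $A$ is scalar and $K(r)\leqslant K$, then the order of every real function in $\cN$ is less than
\begin{equation}\label{Kstar}
K_*:=\frac{\pi}{4\arctan K^{-1}}.
\end{equation}
Every order $m<K_*$ occurs for a piecewise constant coefficient with $K(r)\equiv K$.
\end{theorem}

We turn to approximations. A \emph{defect of size $\e$} is a triple $\df=(\om,\alpha,W)$. Here $\om$ is an open set with Lipschitz boundary and $\overline\om\subset B_\e$, which may be empty or disconnected; $\alpha$ is a bounded real function on $\p\om$; and $W$ is a bounded real function supported in $B_\e$. The operator $\Op_\df$ in $L_2(\Om\setminus\om)$ is associated with the form
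\begin{equation*}
\hf_\df[u]=\int_{\Om\setminus\om}\big(A\nabla u\cdot\nabla\overline u+(V+W)|u|^2\big)\di x+\int_{\p\om}\alpha|u|^2\di s,
\end{equation*}
defined on the restrictions of the functions in $\Dom$. No uniform bounds are imposed on $\alpha$, $W$ or the shape of $\om$. Resolvents of $\Op_\df$ are extended by zero to $L_2(\Om)$, and resolvent convergence is understood accordingly. By $\mu_1(\Op_\df)\leqslant\mu_2(\Op_\df)\leqslant\ldots$ we denote the min-max values.

\begin{theorem}\label{th2}
Let $\df_j$ be defects whose sizes tend to zero, and suppose that $\Op_{\df_j}$ converges in the strong resolvent sense to a self-adjoint operator $\tilde\Op$ in $L_2(\Om)$. Then $\tilde\Op$ is a point interaction. If its domain contains a real function of order $m\geqslant1$, then
\begin{equation}\label{escape}
\mu_m(\Op_{\df_j})\to-\infty .
\end{equation}
If $\mu_{N+1}(\Op_{\df_j})$ does not tend to $-\infty$, then the difference of the resolvents of $\tilde\Op$ and $\Op$ has rank at most $2N+1$.

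The index $m$ in \eqref{escape} is optimal. For every $m\geqslant1$ and $K>m$ there are an operator with $K(r)\equiv K$ and shrinking Robin holes such that $\mu_{m+1}(\Op_{\df_j})$ is bounded from below, $\Op_{\df_j}$ converges in the norm resolvent sense, and the domain of the limit contains a function of order $m$.
\end{theorem}

The last theorem deals with the case in which no eigenvalue escapes. After a shift of $V$, the perturbed operators are then uniformly positive. Let $\chi_\e$ be the characteristic function of $\Om\setminus B_{4\e}$.

\begin{theorem}\label{th3}
Let $K>1$ be a constant with $K(r)\leqslant K$, let $\kappa>0$, and let $\e$ be small enough.

\textup{(i)} For every defect $\df$ of size $\e$ with $\Op_\df\geqslant\kappa$ there is a real number $t=t(\df)$ such that $|t|\leqslant C$ and
\begin{gather}
\big\|\chi_\e(\Op_\df^{-1}-\Op_t^{-1})\chi_\e\big\|\leqslant C\e^{1/K}|\ln\e|,\label{out}\\
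\vartheta-C\e^{1/K}|\ln\e|\leqslant\big\|\Op_\df^{-1}-\Op_t^{-1}\big\|\leqslant2\vartheta+C\e^{1/K}|\ln\e|,\label{full}
\end{gather}
where $\vartheta=\vartheta(\df):=\|(1-\chi_\e)\Op_\df^{-1}\|$. The constant $C$ depends only on $\Op$, $K$ and $\kappa$, and the exponent $1/K$ cannot be increased. A shrinking sequence of such defects converges in the norm resolvent sense if and only if $\vartheta(\df_j)\to0$ and $t(\df_j)$ converges.

\textup{(ii)} Let $\om$ be a nonempty open set with Lipschitz boundary and connected complement, $\overline\om\subset B_1$, and let $t\geqslant0$. Then there are constants $\alpha_\e\leqslant0$ such that the operators corresponding to $\df_\e=(\e\om,\alpha_\e,0)$ are uniformly positive and
\begin{equation}\label{exist}
\big\|\Op_{\df_\e}^{-1}-\Op_t^{-1}\big\|\leqslant C\e^{1/K}|\ln\e|^{1/2},
\end{equation}
with $C$ independent of $\e$. Every classical point interaction has the form $\Op_t$ with $t\geqslant0$ once a large constant is added to $V$.
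\end{theorem}

Some comments are in order. If $A$ is continuous at the origin, a linear change of variables makes $K(r)\to1$, and then $n\leqslant3$. If $A$ is Dini continuous there, the integral \eqref{Im} diverges for $m=1$, and $n=1$. The threshold is explicit. For $K(r)=1+\beta/\ln(e/r)$ one always has $n=1$ if $\beta\leqslant\frac12$, whereas for $\beta>\frac12$ the matrix \eqref{model} below is continuous and gives $n=3$. Thus the familiar one-parameter description of planar point interactions fails already for continuous coefficients.

Part (iii) of Theorem~\ref{th1} applies to isotropic composites. A vertex of a checkerboard carries a dipole interaction whenever the two materials differ. Quadrupoles become possible exactly when the ratio of the coefficients exceeds $3+2\sqrt2$.

The quantity $\vartheta$ detects states of bounded energy that are trapped in the defect. By \eqref{out}, a uniformly positive defect looks from outside like a classical point interaction whether or not such states are present. Part (ii) of Theorem~\ref{th3} shows that for real operators the smoothness and the restriction on the coupling assumed in \cite{BE} are not needed.

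\section{Auxiliary results}

We shall use the local theory of the equation $-\Div A\nabla u+Vu=f$ with $f\in L_2$, see \cite[Ch.~8]{GT}. It provides Caccioppoli's inequality and H\"older continuity. For a disc $D$ of radius $r\leqslant1$, with concentric double $2D$, it also gives
\begin{equation*}
\sup_D|u|\leqslant C\big(r^{-1}\|u\|_{L_2(2D)}+r\|f\|_{L_2(2D)}\big),
\end{equation*}
and, if $u\geqslant0$, Harnack's inequality $\sup_Du\leqslant C(\inf_Du+r\|f\|_{L_2(2D)})$. Points have zero capacity. Hence a solution in a punctured disc which is bounded, or belongs to $W_2^1$, is a solution in the whole disc. In particular, $\cN\cap\Dom=\{0\}$ by the next lemma.

If $u\in W_2^1$ is real and continuous and $D$ is a component of $\{u\ne0\}$, then $u\one_D\in W_2^1$, with gradient $\one_D\nabla u$. Indeed, $(|u|-\delta)_+\one_D$ coincides locally with $(|u|-\delta)_+$ or with zero. All our operators commute with complex conjugation, so we work with real functions. The letters $c$ and $C$ denote inessential positive constants.

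Let $F=\{0\}$ or $F=\overline{B}_r$. We say that $u\in L_2(\Om)$ is a \emph{solution outside $F$} if $\zeta u\in\Dom$ for every $\zeta$ vanishing near $F$ with $1-\zeta\in C_0^\infty(B_1)$, and $\hf(u,v)=0$ for all $v\in\Dom$ vanishing near $F$. For such $u$ we have $\hf[\zeta u]\leqslant C_\zeta\|u\|^2$, so these solutions form a closed subspace of $L_2(\Om)$.

\begin{lemma}\label{lmS}
The operator $\cS$ is densely defined, and $\cN$ is the space of solutions outside $\{0\}$.
\end{lemma}

\begin{proof}
Let $u$ be such a solution and let $\vp$ be in the domain of $\cS$. Taking $\zeta=1$ near the support of $\vp$, we get $(\cS\vp,u)=\hf(\vp,\zeta u)=0$, so $u\in\cN$.

Conversely, let $\cN_r$ be the space of solutions outside $\overline{B}_r$. It contains $\Op^{-1}f_1$ for all $f_1$ supported in $B_r$. If $f\perp\cN_r$, then $\Op^{-1}f$ vanishes in $B_r$, and so $f\in\Ran\cS$. Therefore $\cN\subseteq\cN_r$ for all $r$.

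Finally, if $f$ is orthogonal to the domain of $\cS$, then $\Op^{-1}f\in\cN$. This means that $f=0$ away from the origin.
\end{proof}

We write $e_r$ and $e_\theta$ for the polar unit vectors.

\begin{lemma}\label{lmcirc}
Let $w$ be a real function of class $W_2^1$ in an annulus about the origin. For almost all $r$ the following holds. Suppose that either $w$ vanishes on $\p B_r$ outside a proper open subset of length $\ell$, and $w_0=0$; or $w_0$ is the mean of $w$ over $\p B_r$, and $\ell=\pi r$. Then
\begin{equation*}
\bigg|\int_{\p B_r}(w-w_0)\,A\nabla w\cdot e_r\di s\bigg|\leqslant\frac{K(r)\,\ell}{2\pi}\int_{\p B_r}A\nabla w\cdot\nabla w\di s.
\end{equation*}
If $A$ is scalar, then in the first case $K(r)$ can be replaced by the corresponding number \eqref{Kstar}.
\end{lemma}

\begin{proof}
Put $A_{rr}=Ae_r\cdot e_r$. We have
\begin{equation*}
A\nabla w\cdot\nabla w=\frac{(A\nabla w\cdot e_r)^2}{A_{rr}}+\frac{\det A}{A_{rr}}(\p_sw)^2,\qquad A_{rr}\leqslant a_+,\quad\frac{\det A}{A_{rr}}\geqslant a_-.
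\end{equation*}
In both cases Wirtinger's inequality gives
\begin{equation*}
\int_{\p B_r}A_{rr}(w-w_0)^2\di s\leqslant\frac{K(r)^2\ell^2}{\pi^2}\int_{\p B_r}\frac{\det A}{A_{rr}}(\p_sw)^2\di s,
\end{equation*}
and the claim follows from the Cauchy--Schwarz inequality.

For scalar $A$ we use instead the following result of \cite{PS}. If $\sigma$ and $w$ are $2\pi$-periodic, $1\leqslant\sigma\leqslant K^2$ and $\int\sigma w=0$, then $\int\sigma w^2\leqslant K_*^2\int\sigma(w')^2$, the integrals being taken over a period. We apply it on each arc of $\{w\neq0\}$, after rescaling and extending $w$ oddly and $\sigma$ evenly.
\end{proof}

\begin{lemma}\label{lmH}
Let $K(r)\leqslant K$ with $K>1$, and let $\vp=\Op^{-1}f$. For small $r$ and all $v\in W_2^1(B_1)$ we have
\begin{gather}
\|\nabla\vp\|_{L_2(B_r)}+\osc_{B_r}\vp\leqslant Cr^{1/K}\|f\|,\label{hold}\\
\|v\|_{L_2(B_r)}\leqslant Cr|\ln r|^{1/2}\|v\|_{W_2^1(B_1)},\label{small}\\
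0\leqslant g\leqslant C|\ln r|\quad\text{on }\p B_r.\label{green}
\end{gather}
\end{lemma}

\begin{proof}
If $\Div A\nabla w=0$ in a disc, the energy $E(r)$ of $w$ in $B_r$ satisfies $E\leqslant\frac12KrE'$ by Lemma~\ref{lmcirc}. Hence $E(r/2)\leqslant2^{-2/K}E(r)$. Let $e(r)^2$ be the energy of $\vp$ in $B_r$. Comparing $\vp$ with the function $w$ having the same values on $\p B_r$, we obtain
\begin{equation*}
e(r/2)\leqslant2^{-1/K}e(r)+Cr\|f\|.
\end{equation*}
Since $K>1$, iteration yields $e(r)\leqslant Cr^{1/K}\|f\|$. The local bound and Poincar\'e's inequality then give \eqref{hold}. Estimate \eqref{small} follows by integration along rays.

The operator $\Op^{-1}$ preserves positivity, so $g\geqslant0$. For $f=r^{-2}\one_{B_r}$, estimate \eqref{small} gives first $\|\vp\|_{W_2^1(\Om)}\leqslant C|\ln r|^{1/2}$ and then $\|\vp\|_{L_2(B_{2r})}\leqslant Cr|\ln r|$. By the local bound, $(f,g)=\vp(0)\leqslant C|\ln r|$. Harnack's inequality turns this into \eqref{green}.
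\end{proof}

Let $\zeta_r$ be a smooth function vanishing in $B_{3r}$, equal to one outside $B_{4r}$, and such that $0\leqslant\zeta_r\leqslant1$ and $|\nabla\zeta_r|\leqslant C/r$.

\begin{lemma}\label{lmpair}
Let $\psi$ be a solution outside $\overline{B}_r$, with $r$ small, and put $q_r(\psi):=-\int A\nabla\zeta_r\cdot\nabla\psi\di x$. Then for every $f$ and $\vp=\Op^{-1}f$,
\begin{equation*}
\big|(\zeta_r\psi-q_r(\psi)g,f)\big|\leqslant Cr^{-1}\|\psi\|_{L_2(B_{5r}\setminus B_{2r})}\Big(\osc_{B_{5r}}\vp+r\|f\|\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Subtracting $\hf(\psi,\zeta_r\vp)=0$ from $\hf(\zeta_r\psi,\vp)=(\zeta_r\psi,f)$, and using $\vp(0)=(f,g)$, we find
\begin{equation*}
(\zeta_r\psi-q_r(\psi)g,f)=\int A\nabla\zeta_r\cdot\big(\psi\nabla\vp-(\vp-\vp(0))\nabla\psi\big)\di x.
\end{equation*}
It remains to apply Caccioppoli's inequality to $\psi$ and to $\vp-\vp(0)$.
\end{proof}

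The potential can be removed locally. Let $p$ solve the homogeneous equation in $B_1$ with $p=1$ on $\p B_1$. This function is positive and locally H\"older continuous. With $\tilde A:=p^2A$ we have
\begin{equation}\label{ground}
\hf(pw_1,pw_2)=\int\tilde A\nabla w_1\cdot\nabla w_2\di x
\end{equation}
for locally bounded $w_1,w_2\in W^1_{2,\mathrm{loc}}$, with $w_2$ compactly supported in $B_1$. So $u$ is a local solution if and only if $w=u/p$ satisfies
\begin{equation}\label{weq}
\Div\tilde A\nabla w=0.
\end{equation}
The functions $u$ and $w$ have the same order. We identify the plane with $\mathbb C$ when convenient.

\begin{lemma}\label{lmnf}
Let $w$ be a real solution of a uniformly elliptic equation \eqref{weq} in a punctured disc about the origin. Then $w=h\circ\Phi$, where $h$ is harmonic and $\Phi$ is a quasiconformal homeomorphism of the plane with $\Phi(0)=0$. For open subsets $U$ of the punctured disc and smooth $\xi$ with compact support in its image,
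\begin{equation}\label{change}
\int_U\tilde A\nabla w\cdot\nabla(\xi\circ\Phi)\di x=\int_{\Phi(U)}\nabla h\cdot\nabla\xi\di z,
\end{equation}
where $\di z$ is the area element. If $w$ is square integrable near the origin, then its order $m$ is finite and
\begin{equation}\label{laurent}
h(z)=b\ln|z|+\RE\sum_{k\geqslant-m}b_kz^k,\qquad b_{-m}\neq0\ \text{ if }m\geqslant1.
\end{equation}
\end{lemma}

If $m\geqslant1$, formula \eqref{laurent} describes the nodal set of $h$ in a small disc $0<|z|\leqslant s_0$. It consists of $2m$ smooth arcs $\Gamma_k$, tangent at the origin to equally spaced rays, and on these arcs $|\nabla h|$ is comparable to $|z|^{-m-1}$. The arcs cut the disc into \emph{sectors} $\Sigma_1,\ldots,\Sigma_{2m}$ of alternating sign, with $\Gamma_k$ separating $\Sigma_k$ from $\Sigma_{k+1}$; indices are taken modulo $2m$. The Dirichlet integral of $h$ over each sector is infinite. We also recall that a quasiconformal map changes Dirichlet integrals by at most a bounded factor.

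\begin{proof}
The factorization is classical, see \cite[Chs.~5 and 16]{AIM}. Locally, the rotation of $\tilde A\nabla w$ through a right angle is the gradient of a function $w^*$, and $w+\iu w^*$ is quasiregular. Its Beltrami coefficient does not depend on the branch of $w^*$. We extend this coefficient by zero and let $\Phi$ be a homeomorphic solution of the Beltrami equation fixing the origin. Then $(w+\iu w^*)\circ\Phi^{-1}$ is locally holomorphic. The integrand on the left of \eqref{change} is the Jacobian of the pair $(\xi\circ\Phi,w^*)$, so \eqref{change} is a change of variables.

If $w\in L_2$, then $|w(x)|\leqslant C|x|^{-1}$. Since $\Phi$ is H\"older continuous, $h$ grows at most polynomially at the origin, and \eqref{laurent} holds with some $m$. We have to identify this $m$ with the order. If $m=0$, then $w$ is bounded from one side and has order zero. If $m\geqslant1$, the bisectors of the sectors show that the order is at least $m$. Conversely, each arc of an alternating system ends inside a sector of the corresponding sign. If two arcs ended in the same sector, so would all the arcs lying between them on one side, and one of these has the opposite sign. Hence the order is at most $m$.
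\end{proof}

\begin{lemma}\label{lmdim}
Every subspace of real functions in $\cN$ of dimension at least $2q$ contains a function of order at least $q$.
\end{lemma}

\begin{proof}
Put $B=B_{1/2}$ and fix $\chi\in C_0^\infty(B)$ equal to one near the origin. For $u$ in the given subspace let $w=u/p$, and consider the bounded functional
\begin{equation*}
L_u(\xi):=\int_B\tilde A\nabla\chi\cdot(w\nabla\xi-\xi\nabla w)\di x,\qquad\xi\in W_2^1(B).
\end{equation*}
If $\xi$ vanishes near the origin, it equals $\int_B\tilde A\nabla(\chi w)\cdot\nabla\xi\di x$. The condition $L_u(1)=0$ defines a subspace of dimension at least $2q-1$. For $u$ in this subspace, let $w_1\in W_2^1(B)$ be the solution with mean zero of
\begin{equation*}
\int_B\tilde A\nabla w_1\cdot\nabla\xi\di x=-L_u(\xi),\qquad\xi\in W_2^1(B).
\end{equation*}
The functions $v=\chi w+w_1+\mathrm{const}$ solve \eqref{weq} in $B\setminus\{0\}$ with the Neumann condition on $\p B$. The difference $v-w$ is bounded near the origin, so $v$ and $u$ have the same order. Moreover, $v$ is bounded only if $u=0$. Hence the functions $v$ form a space of dimension at least $2q$.

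Reflection in $\p B$ shows that $v$ is continuous up to this circle. If $v=0$ on $\p B$, its extension by zero is a solution in a larger punctured disc, and $v\equiv0$ by Lemma~\ref{lmnf}. The traces therefore also form a space of dimension at least $2q$. Consequently, there are points $y_1,\ldots,y_{2q}\in\p B$, numbered in cyclic order, at which the values of $v$ can be prescribed arbitrarily. We choose $v$ with $v(y_k)=(-1)^k$.

Let $D_k$ be the component of $\{x\in\overline B\setminus\{0\}:\,v\neq0\}$ containing $y_k$. We claim that $v$ is unbounded on $D_k$. Otherwise we test the equation with $\eta^2v\one_{D_k}$, where $\eta$ runs through cut-off functions vanishing near the origin, with $\eta\to1$ and $\|\nabla\eta\|\to0$. We obtain $\nabla v=0$ in $D_k$, which is impossible because $v$ changes sign. So every $D_k$ accumulates at the origin.

The sets $D_k$ are distinct. Indeed, suppose that a path in $D_k$ joins $y_k$ to $y_l$, $l\neq k$. Each of the two arcs of $\p B$ between these points contains a point $y_i$ at which $v$ has the opposite sign. These two points can be joined through their components and a small disc about the origin which misses the path. We get two disjoint paths in $\overline B$ joining interlaced boundary points, a contradiction.

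As $v$ is unbounded from both sides, it has a pole in the sense of \eqref{laurent}. Each $D_k$ contains the preimage of a sector, so there are at least $2q$ sectors.
\end{proof}

\section{Deficiency indices}

In this section we prove Theorem~\ref{th1}.

\subsection{Typical points}

Let $\{f_i\}$ be a countable dense set in $L_2(\Om)$. By Meyers' theorem \cite{Me}, the gradient of $\vp_i=\Op^{-1}f_i$ is locally integrable to a power greater than two. Hence all the $\vp_i$ are differentiable at almost every point. We take such a point as the origin, and let $\psi\in\cN$.

Since the oscillation of $\vp_i$ over $B_{5r}$ is $O(r)$, Lemma~\ref{lmpair} gives
\begin{equation*}
(\zeta_r\psi,f_i)-q_r(\psi)(g,f_i)=O\big(\|\psi\|_{L_2(B_{5r})}\big)\to0,\qquad r\to0.
\end{equation*}
Choosing $i$ with $(g,f_i)\neq0$, we see that $q_r(\psi)$ has a limit $q$. Then $(\psi-qg,f_i)=0$ for all $i$, so $\psi=qg$. This proves (i).

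\subsection{Upper bounds}

Let $u\in\cN$ be a real function of order $m\geqslant1$, and let $w=u/p=h\circ\Phi$. Put $U_k=\Phi^{-1}(\Sigma_k)$ and $w_k=w\one_{U_k}$. For small $r$ each $U_k$ meets $\p B_r$ in an open set of length $\ell_k(r)>0$, and $\sum_k\ell_k(r)\leqslant2\pi r$. We introduce
\begin{equation*}
F_k(r):=-\int_{\p B_r}w_k\,\tilde A\nabla w_k\cdot e_r\di s .
\end{equation*}
Testing \eqref{weq} with $w_k$ multiplied by radial cut-off functions, we see that $F_k$ agrees almost everywhere with a locally absolutely continuous function, and
\begin{equation*}
-F_k'(r)=\int_{\p B_r}\tilde A\nabla w_k\cdot\nabla w_k\di s.
\end{equation*}
The energy of $w_k$ is infinite, so $F_k(r)\to+\infty$ as $r\to0$.

Since $p$ is H\"older continuous, Lemma~\ref{lmcirc} applies to $\tilde A$ with $\tilde K(r)=K(r)(1+Cr^\gamma)$ for some $\gamma>0$. For small $r$ it gives $-F_k'/F_k\geqslant2\pi/(\tilde K\ell_k)$. As $\sum_k\ell_k^{-1}\geqslant4m^2/(2\pi r)$, we obtain
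\begin{equation*}
-\frac{\mathrm d}{\mathrm dr}\sum_{k=1}^{2m}\ln F_k\geqslant\frac{4m^2}{r\tilde K(r)}.
\end{equation*}
We integrate this inequality and compare the arithmetic and geometric means. The correction $Cr^\gamma$ affects only the constant, and we arrive at
\begin{equation}\label{lower}
F(r):=\sum_{k=1}^{2m}F_k(r)\geqslant c\exp\bigg(2m\int_r^1\frac{\di\rho}{\rho K(\rho)}\bigg).
\end{equation}
On the other hand, Caccioppoli's inequality yields
\begin{equation*}
\int_R^{2R}F(r)\,r\di r\leqslant CR\int_{B_{2R}\setminus B_R}|w||\nabla w|\di x\leqslant C\|w\|^2_{L_2(B_{4R}\setminus B_{R/2})}.
\end{equation*}
Summing over dyadic values of $R$ and using \eqref{lower}, we get \eqref{Im}. Thus $m\leqslant M$, and Lemma~\ref{lmdim} gives $n\leqslant2M+1$. For constant $K$, condition \eqref{Im} reads $m<K$.

If $A$ is scalar, the same argument works with $K_*$ in place of $K$, because $K_*$ is a locally Lipschitz function of $K$. This gives the bound in (iii).

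\subsection{Sharpness}

Let $\Om=B_1$, $V=0$, and impose the Dirichlet condition. Given $K(r)\geqslant1$, put
\begin{equation}\label{model}
A=K(r)\,e_re_r^{T}+K(r)^{-1}e_\theta e_\theta^{T},\qquad\tau(r):=\int_r^1\frac{\di\rho}{\rho K(\rho)}.
\end{equation}
In the variables $(\tau,\theta)$ the equation becomes the Laplace equation. The functions $\tau$, $\sinh m\tau\cos m\theta$ and $\sinh m\tau\sin m\theta$ with $1\leqslant m\leqslant M$ are square integrable by \eqref{Im}. Hence $n=2M+1$.

For (iii), we cut the disc into $4m$ equal sectors and let the scalar coefficient be $K$ and $K^{-1}$ in turn. We seek a solution $(r^{-a}-r^a)\Theta(\theta)$. In the sectors of the first kind, $\Theta$ is $\pm\cos a\theta'$ with alternating signs, where $\theta'$ is the angle from the bisector. In the other sectors it is a multiple of $\sin a\theta'$. The transmission conditions reduce to $\tan\frac{\pi a}{4m}=K^{-1}$, which holds for $a=m/K_*$. This solution has order $m$, and it is square integrable when $m<K_*$. Theorem~\ref{th1} is proved.

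\section{Convergence}

We first prove \eqref{escape} and the bound on the rank, and then Theorem~\ref{th3}. The holes constructed in the latter proof are used at the end to establish the optimality statements.

\subsection{Escaping eigenvalues}

We abbreviate $\Op_j=\Op_{\df_j}$ and $\hf_j=\hf_{\df_j}$. If $u$ is in the domain of $\cS$, then $\Op_ju=\cS u$ for large $j$. Hence $\tilde\Op$ extends $\cS$. It commutes with complex conjugation, and it is bounded from below because $n<\infty$.

Suppose that the domain of $\tilde\Op$ contains a real function of order $m$, but $\mu_m(\Op_j)\geqslant-C$ along a subsequence. Then $\Op_j$ has at most $m-1$ spectral points below $-C$. Consider $m$ disjoint intervals of length two lying below both $-C$ and the spectrum of $\tilde\Op$. One of them is free of the spectrum of $\Op_j$ for infinitely many $j$. We pass to this subsequence and shift $V$ so that the interval becomes $(-1,1)$. Now $\|\Op_j^{-1}\|\leqslant1$, and
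\begin{equation}\label{few}
\Op_j\ \text{ has at most }m-1\text{ negative eigenvalues}.
\end{equation}
The identity
\begin{equation*}
\Op_j^{-1}-\tilde\Op^{-1}=(1-\iu\Op_j^{-1})\big((\Op_j-\iu)^{-1}-(\tilde\Op-\iu)^{-1}\big)(1-\iu\tilde\Op^{-1})
\end{equation*}
shows that $\Op_j^{-1}\to\tilde\Op^{-1}$ strongly. We shall contradict \eqref{few} by constructing a subspace of dimension $m$ on which $\hf_j$ is negative.

\medskip
\emph{A singular solution.} The operator $T=\tilde\Op^{-1}-\Op^{-1}$ is self-adjoint and vanishes on $\Ran\cS$, so its range lies in $\cN$. The functions $\Op^{-1}f$ are bounded near the origin. Hence $\Ran T$ contains a real function $\psi$ of order $m$. Functions vanishing near the origin are dense and $T$ has finite rank, so $\psi=Tf$ for a real $f$ vanishing in some disc $B_\rho$.

Put $u_j=\Op_j^{-1}f$ and $u=\tilde\Op^{-1}f$. Then $u$ is a solution of order $m$ in $B_\rho\setminus\{0\}$. By the local estimates, $u_j\to u$ in this punctured disc locally uniformly and locally in $W_2^1$. We write $u=p\,(h\circ\Phi)$ and choose $s_0$ so small that the topological disc $U=\Phi^{-1}(\{|z|\leqslant s_0\})$ lies in $B_\rho$. In each set $U_k=\Phi^{-1}(\Sigma_k)$ we fix a point $y_k\in\p U$.

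\medskip
\emph{Counting nodal domains.} Let $D_{j,k}$ be the component of $\{x\in U\setminus\overline{\om_j}:\,u_j\neq0\}$ containing $y_k$. It contains any given compact subset of $U_k$ once $j$ is large. Call $k$ and $l$ equivalent if $D_{j,k}=D_{j,l}$. Passing to a subsequence, we may assume that this partition of $\{1,\ldots,2m\}$ does not depend on $j$. Each class consists of indices of one parity. The partition is also non-crossing, since two paths in a closed disc joining interlaced boundary points must meet.

Such a partition has at least $m+1$ classes. This is clear for $m=1$. In general, a non-crossing partition has a class of cyclically consecutive indices, and by parity this class is a single index $k$. We delete $k$, identify $k-1$ with $k+1$, and unite their classes. The result is a partition of the same kind of $2m-2$ indices, with at least one class fewer. The claim follows by induction.

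Let $X$ be the space of vectors $a\in\mathbb R^{2m}$ which are constant on the classes and satisfy $a_1=0$. Then $\dim X\geqslant m$, and
\begin{equation}\label{disc}
|a|^2\leqslant C[a]^2,\qquad[a]^2:=\sum_{k=1}^{2m}(a_k-a_{k+1})^2,\qquad a\in X.
\end{equation}

\medskip
\emph{Test functions.} Fix a smooth function $\chi$, compactly supported in the interior of $U$ and equal to one near the origin. Let $v_j=a_k\chi u_j$ on $D_{j,k}$ and $v_j=0$ elsewhere. For each of these components $D$, we test the equation for $u_j$ with $\chi^2u_j\one_D$ and obtain
\begin{equation*}
\hf_j[\chi u_j\one_D]=\int_Du_j^2\,A\nabla\chi\cdot\nabla\chi\di x.
\end{equation*}
Different components are orthogonal with respect to $\hf_j$. This includes the boundary term, since the minimum of $|u_j\one_D|$ and $|u_j\one_{D'}|$ vanishes, and hence so does its trace. Therefore
\begin{equation}\label{cost}
\hf_j[v_j]\leqslant C|a|^2,
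\end{equation}
with $C$ independent of $j$. Away from the origin, $v_j$ converges weakly in $W_2^1$ to the function $v$ equal to $a_k\chi u$ on $U_k$ and to zero elsewhere.

The function $v$ has a kink along $\Phi^{-1}(\Gamma_k)$ whenever $a_k\neq a_{k+1}$, and we lower the energy by correcting these kinks. Let $\xi_k^0\geqslant0$ be smooth bump functions with small disjoint supports, centered at the points of modulus one on the rays tangent to $\Gamma_k$. For small $s$ we put $\xi_k(z)=\pm\xi_k^0(z/s)$. The support of $\xi_k$ meets no nodal arc except $\Gamma_k$, and the sign can be chosen so that
\begin{equation*}
\int_{\Gamma_k}\xi_k\,\frac{\p h}{\p\nu}\,|\mathrm dz|\geqslant cs^{-m},
\end{equation*}
where $\nu$ is the normal pointing out of $\Sigma_k$. Define
\begin{equation*}
\xi=-\sum_{k=1}^{2m}(a_k-a_{k+1})\xi_k,\qquad\eta=p\,(\xi\circ\Phi).
\end{equation*}
The Dirichlet integrals of $\xi_k$ do not depend on $s$. So \eqref{ground} gives $\hf[\eta]\leqslant C[a]^2$, with $C$ independent of $s$. By \eqref{ground}, \eqref{change} and Green's formula,
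\begin{equation*}
\hf(v,\eta)=\sum_ka_k\int_{\Sigma_k}\nabla h\cdot\nabla\xi\di z=\sum_k(a_k-a_{k+1})\int_{\Gamma_k}\xi\,\frac{\p h}{\p\nu}\,|\mathrm dz|\leqslant-cs^{-m}[a]^2 .
\end{equation*}
For fixed $s$ and large $j$, the support of $\eta$ is disjoint from the defect. Using \eqref{disc} and \eqref{cost}, we conclude that
\begin{equation*}
\limsup_{j\to\infty}\hf_j[v_j+\eta]\leqslant(C-2cs^{-m})[a]^2,
\end{equation*}
uniformly on the unit sphere of $X$. We fix $s$ so that the right-hand side is negative. The function $v_j+\eta$ depends linearly on $a$. Thus, for large $j$, the form $\hf_j$ is negative definite on a subspace of dimension at least $m$. This contradicts \eqref{few} and proves \eqref{escape}.

Finally, suppose that the resolvent difference has rank at least $2N+2$. After a shift of $V$ it is a real operator $T$ as above. By Lemma~\ref{lmdim}, its range contains a function of order at least $N+1$, and hence so does the domain of $\tilde\Op$. Then $\mu_{N+1}(\Op_j)\to-\infty$ by \eqref{escape}.

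\subsection{Uniformly positive defects}

Here we prove part (i) of Theorem~\ref{th3}, except for its sharpness. Put $\delta=\e^{1/K}|\ln\e|$ and $T=\Op_\df^{-1}-\Op^{-1}$.

Since $\hf_\df[|u|]\leqslant\hf_\df[u]$ and $\Op_\df\geqslant\kappa$, the operator $\Op_\df^{-1}$ preserves positivity. Let $f\geqslant0$ and $u=\Op_\df^{-1}f$, and let $u_*$ be the minimum of $u$ on $\p B_{2\e}$. By \eqref{green} and the weak maximum principle,
\begin{equation*}
u\geqslant\frac{u_*\,g}{C|\ln\e|}\qquad\text{in }\Om\setminus B_{2\e}.
\end{equation*}
As $\|u\|\leqslant\kappa^{-1}\|f\|$, this implies $u_*\leqslant C|\ln\e|\,\|f\|$. Harnack's inequality extends the bound to the annulus $B_{5\e}\setminus B_{2\e}$. The function $\Op^{-1}f$ is bounded there by $C\|f\|$. By linearity we obtain, for every $f$,
\begin{equation*}
|Tf|\leqslant C|\ln\e|\,\|f\|\qquad\text{in }B_{5\e}\setminus B_{2\e}.
\end{equation*}
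The function $Tf$ is a solution outside $\overline{B}_\e$. So Lemma~\ref{lmpair} and \eqref{hold} give
\begin{equation*}
\|\zeta_\e Tf-q_\e(Tf)\,g\|\leqslant C\delta\|f\|.
\end{equation*}
In particular, $|q_\e(Tf)|\leqslant C\|f\|$. By \eqref{green} we also have $\|(1-\chi_\e)g\|\leqslant C\e|\ln\e|$. Therefore, if $P$ is the orthogonal projection onto $g$, the self-adjoint operator $T_\e=\chi_\e T\chi_\e$ satisfies $\|(1-P)T_\e\|\leqslant C\delta$. Taking adjoints, we get
\begin{equation}\label{Teps}
\|T_\e-t\,g\otimes g\|\leqslant C\delta,\qquad t:=\frac{(T_\e g,g)}{\|g\|^4}.
\end{equation}
This proves \eqref{out}.

Next, $\|(1-\chi_\e)\Op^{-1}\|\leqslant C\e$, and hence
\begin{equation*}
\|T-T_\e\|\leqslant2\|(1-\chi_\e)T\|\leqslant2\vartheta+C\e.
\end{equation*}
Together with \eqref{Teps} this gives the upper bound in \eqref{full}. The lower bound follows from $\|(1-\chi_\e)\Op_t^{-1}\|\leqslant C\e|\ln\e|$.

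If $\vartheta(\df_j)\to0$ and $t(\df_j)\to t$, then $\Op_{\df_j}^{-1}\to\Op_t^{-1}$ in norm by \eqref{full}. Conversely, suppose that $\Op_{\df_j}^{-1}$ converges, even only strongly. By \eqref{Teps}, the numbers $t(\df_j)$ converge to some $t$, and the limit is $\Op_t^{-1}$. If the convergence holds in norm, then $\vartheta(\df_j)\to0$ by \eqref{full}.

\subsection{Construction of the holes}\label{ss:holes}

We prove part (ii) of Theorem~\ref{th3}. Put $\om_\e=\e\om$, and let $\la v\ra$ be the mean of $v$ over $\p\om_\e$. By scaling, every $v$ in the form domain has an extension $\hat v$ to $\om_\e$ such that
\begin{equation*}
\|\nabla\hat v\|^2_{L_2(\om_\e)}+d[v]\leqslant C\|\nabla v\|^2_{L_2(B_{2\e}\setminus\om_\e)},\qquad d[v]:=\big\la|v-\la v\ra|^2\big\ra.
\end{equation*}
Let $\hf_0$ be the form of the defect $(\om_\e,0,0)$, and put $\mathfrak k_b=\hf_0-b\,d$. The form of the defect with the constant coefficient $\alpha=-b/|\p\om_\e|$ is then
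\begin{equation}\label{split}
\mathfrak k_b[v]-b|\la v\ra|^2.
\end{equation}
By the properties of the extension and \eqref{small}, there is $b_0>0$ such that for small $\e$
\begin{equation}\label{coer}
\mathfrak k_b[v]\geqslant c\|\hat v\|^2_{W_2^1(\Om)},\quad0\leqslant b\leqslant b_0,\qquad|\la v\ra|\leqslant C|\ln\e|^{1/2}\|\hat v\|_{W_2^1(\Om)}.
\end{equation}

Let $\mathcal K_b$ be the operator associated with $\mathfrak k_b$, and define $g_b$ by $\mathfrak k_b(v,g_b)=\la v\ra$. The number
\begin{equation*}
G(b):=\la g_b\ra=\sup_v\frac{|\la v\ra|^2}{\mathfrak k_b[v]}
\end{equation*}
depends continuously on $b$. The test function equal to $\min\{|\ln|x||,|\ln\e|\}$ in $B_1$ and to zero elsewhere shows that $G(b)\geqslant c|\ln\e|$. Hence, for $t>0$ and small $\e$, the equation
\begin{equation*}
b^{-1}-G(b)=t^{-1}
\end{equation*}
has a solution $b\in(0,b_0)$. For $t=0$ we take $b=0$. With this choice the form \eqref{split} is positive, and the corresponding operator satisfies
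\begin{equation}\label{SM}
\Op_{\df_\e}^{-1}=\mathcal K_b^{-1}+t\,g_b\otimes g_b.
\end{equation}

It remains to compare $\mathcal K_b^{-1}$ with $\Op^{-1}$, and $g_b$ with $g$. Let $\vp=\Op^{-1}f$ and $y=\mathcal K_b^{-1}f-\vp$ in $\Om\setminus\om_\e$. Then
\begin{equation*}
\mathfrak k_b(y,v)=\int_{\om_\e}\big(A\nabla\vp\cdot\nabla\hat v+(V\vp-f)\hat v\big)\di x+b\,d(\vp,v).
\end{equation*}
By \eqref{hold} and \eqref{small}, the right-hand side does not exceed $C\e^{1/K}\|f\|\,\|\hat v\|_{W_2^1(\Om)}$. So \eqref{coer} gives $\|\hat y\|_{W_2^1(\Om)}\leqslant C\e^{1/K}\|f\|$. Since $\|\vp\|_{L_2(\om_\e)}\leqslant C\e\|f\|$, we obtain $\|\mathcal K_b^{-1}-\Op^{-1}\|\leqslant C\e^{1/K}$. Moreover,
\begin{equation*}
|(f,g_b-g)|=|\la y\ra+\la\vp\ra-\vp(0)|\leqslant C\e^{1/K}|\ln\e|^{1/2}\|f\|.
\end{equation*}
These estimates and \eqref{SM} prove \eqref{exist} and the uniform positivity.

A classical point interaction is bounded from below. After a shift of $V$ it is positive definite, and so equals $\Op_t$ for some $t$. If $t$ were negative, we would have $|(f,g)|^2\leqslant C(\Op^{-1}f,f)$ for all $f$. This means that $g\in\Dom$, which is false. Hence $t\geqslant0$.

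This subsection used only three properties of $\hf$: its expression near the point, its coercivity in $W_2^1$, and the non-negativity of its part outside a small disc about the point. The construction therefore applies at any point of $\Om$. After a shift of $V$, it also applies to an operator that already has Robin holes elsewhere. This allows us to iterate it.

\begin{lemma}\label{lmmany}
Let $y_1,\ldots,y_N$ be distinct points of $\Om$, and define $g_k$ by $(f,g_k)=(\Op^{-1}f)(y_k)$. Let $Q$ be a real symmetric matrix with nonzero leading principal minors and with $Q_{kl}=-g_k(y_l)$ for $k\neq l$. Then the operator
\begin{equation*}
R_Q:=\Op^{-1}+\sum_{k,l=1}^N(Q^{-1})_{kl}\,(\,\cdot\,,g_k)\,g_l
\end{equation*}
is a norm limit of inverses of operators with arbitrarily small Robin discs centered at the points $y_k$, each of these operators having at most $N$ negative eigenvalues.
\end{lemma}

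\begin{proof}
We argue by induction, the case $N=0$ being trivial. Let $Q'$ be obtained from $Q$ by deleting the last row and column. Block inversion gives
\begin{equation*}
R_Q=R_{Q'}+t\,\gamma\otimes\gamma,\qquad t=\frac{\det Q'}{\det Q},\qquad(f,\gamma)=(R_{Q'}f)(y_N).
\end{equation*}
Let $\Op'$ be an operator with $N-1$ discs and at most $N-1$ negative eigenvalues, whose inverse is close to $R_{Q'}$. The difference $(\Op')^{-1}f-R_{Q'}f$ solves the homogeneous equation in a fixed disc about $y_N$. By the local bound, the Green function $\gamma'$ of $\Op'$ at $y_N$ is therefore close to $\gamma$.

The operator $(\Op')^{-1}+t\,\gamma'\otimes\gamma'$ is the inverse of a classical point interaction for $\Op'$ at $y_N$, which has at most $N$ negative eigenvalues. By the construction above, this interaction is the norm resolvent limit of a uniformly semibounded family with one more disc. Zero is in the resolvent set of the limit. Hence the inverses converge in norm, and the number of negative eigenvalues is eventually the same as for the limit.
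\end{proof}

\subsection{Sharpness}

We use the model \eqref{model} with a constant $K>1$. In the coordinate $z=r^{1/K}e^{\iu\theta}$ the form $\hf$ is the Dirichlet integral over the unit disc. The measure is $K|z|^{2K-2}\di z$, and the Green functions are
\begin{equation*}
g_y(z)=\frac1{2\pi}\ln\bigg|\frac{1-z\overline y}{z-y}\bigg|.
\end{equation*}
They depend continuously on $y$ in the norm of $L_2(\Om)$.

\medskip
\emph{The exponent in Theorem~\ref{th3}.} Let $y=(\e/2)^{1/K}$. By Section~\ref{ss:holes}, there are uniformly positive defects of size $\e$ whose inverses are arbitrarily close to $\Op^{-1}+g_y\otimes g_y$. Fix a function $f$, vanishing near the origin, such that $\Op^{-1}f=\RE z$ near the origin. Then $(f,g)=0$ and $(f,g_y)=y$. For small $\e$ and any $t$,
\begin{equation*}
\chi_\e(g_y\otimes g_y-t\,g\otimes g)\chi_\e f=y\,\chi_\e g_y .
\end{equation*}
So the left-hand side of \eqref{out} is at least $c\,\e^{1/K}$ for these defects, whatever $t$ is chosen.

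\medskip
\emph{The index in Theorem~\ref{th2}.} Let $K>m$ and $\varpi=e^{2\pi\iu/m}$. For small $s$ we apply Lemma~\ref{lmmany} to the $m+1$ points
\begin{equation*}
y_k=s\varpi^k,\quad k=1,\ldots,m,\qquad y_{m+1}=0.
\end{equation*}
Put $L=\frac1{2\pi}|\ln s|$. The first $m$ entries of the last column of $Q$ are equal to $-L$. We give the upper $m\times m$ block $Q'$ a constant diagonal, chosen so that $(1,\ldots,1)$ is an eigenvector with the eigenvalue $-mL$.

The matrix $Q'$ is circulant, and $g_{y_m}(y_k)=L-\frac1{2\pi}\ln|1-\varpi^k|+O(s^2)$ for $1\leqslant k<m$. Hence its other eigenvalues are $\lambda_l+O(s^2)$, $l=1,\ldots,m-1$, where
\begin{align*}
\lambda_l&=-\frac1{2\pi}\sum_{k=1}^{m-1}\Big(1-\cos\frac{2\pi kl}m\Big)\ln|1-\varpi^k|\\
&=\frac m{2\pi}\sum_{i=1}^\infty\bigg(\frac1{im}-\frac1{2(im-l)}-\frac1{2(im-m+l)}\bigg)<0.
\end{align*}
The second line comes from the Taylor series of the logarithm, and all its terms are negative. Thus $Q'$ is negative definite for small $s$.

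We choose the last diagonal entry of $Q$ so that $\det Q/\det Q'=-s^{2m}/(2\pi m)^2$. Then block inversion gives
\begin{equation*}
R_Q=R_{Q'}-\psi_s\otimes\psi_s,
\end{equation*}
where
\begin{equation*}
\psi_s=\frac{2\pi}{s^m}\bigg(\sum_{k=1}^mg_{y_k}-m\,g_0\bigg)=\frac1{s^m}\ln\bigg|\frac{1-s^mz^m}{1-s^mz^{-m}}\bigg|.
\end{equation*}

Let $s\to0$. We diagonalize $Q'$ and use the continuity of $g_y$. The eigenvalue $-mL$ tends to $-\infty$, while $\sum_k\varpi^{kl}g_{y_k}\to0$ for $1\leqslant l<m$. Consequently, $R_{Q'}\to\Op^{-1}$ in norm. Next, $|\psi_s|\leqslant C|z|^{-m}$ for $|z|\geqslant2s$, and by scaling the squared norm of $\psi_s$ over $|z|<2s$ is $O(s^{2K-2m})$. Since $K>m$, it follows that
\begin{equation*}
\psi_s\to\psi:=\RE(z^{-m}-z^m)\quad\text{in }L_2(\Om).
\end{equation*}

Lemma~\ref{lmmany} now provides shrinking defects $\df_j$, each consisting of $m+1$ Robin discs, such that $\Op_{\df_j}$ has at most $m+1$ negative eigenvalues and
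\begin{equation*}
\Op_{\df_j}^{-1}\to\Op^{-1}-\psi\otimes\psi
\end{equation*}
in norm. Since $\psi\notin\Dom$, the limit is injective and has a negative eigenvalue. It is therefore the inverse of a point interaction $\tilde\Op$ with a negative eigenvalue, and the domain of $\tilde\Op$ contains a function of order $m$. One of the negative eigenvalues of $\Op_{\df_j}$ converges to that of $\tilde\Op$. Hence $\mu_{m+1}(\Op_{\df_j})$ is bounded from below. This completes the proofs of Theorems~\ref{th2} and~\ref{th3}.

\end{document}
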